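\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\N}{\nabla}
\newcommand{\GG}{\mathcal G}
\newcommand{\WW}{\mathcal W}
\newcommand{\DD}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fz}{\mathfrak z}
\newcommand{\bg}{\overline{g}}
\newcommand{\IP}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[Collapsing solutions of generalized Ricci flow]{A short proof of the structure theorem for collapsing generalized Ricci flows}
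\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Gindi--Streets classification of long time limits of generalized Ricci flow with symmetry on principal bundles. It rests on one first variation formula on the total space and the Bochner formula for Killing fields, and uses neither the dimensionally reduced flow nor a conjugate heat equation.
\end{abstract}


\maketitle

\section{Introduction}

Generalized Ricci flow evolves a Riemannian metric $\bg$ and a closed three-form $H$ by
\begin{equation} \label{f:GRF}
\partial_t \bg = -2\Rc + \tfrac12 H^2, \qquad \partial_t H = -dd^*H,
\end{equation}
where $H^2_{ij} = H_{ipq}H_j{}^{pq}$. The system originates in the renormalization of sigma models. It contains Ricci flow and, up to gauge, pluriclosed flow; see \cite{GFS} for a systematic account.

Solutions which exist for all time often collapse. For Ricci flow, Lott \cite{Lott1,Lott2} modeled collapsed limits by invariant solutions on twisted principal bundles, and determined the asymptotics of such solutions when the fibers are abelian. Gindi and Streets \cite{GS} extended this classification to (\ref{f:GRF}). Later papers \cite{GS2,Gindi,Wood} treat blowdowns with nonabelian fibers when the base is a circle or the connection is flat. Our purpose is to give a short proof of the main theorem of \cite{GS}. The statement below contains Theorem 1.1 of that paper and its precise forms, Corollaries 5.4 and 5.8. The notation is set up in \S\ref{s:geometry}, and limits are defined in \S\ref{ss:convergence}.

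\begin{thm} \label{t:main}
Let $\GG$ be a nilpotent Lie group with Lie algebra $\fg$, let $P \to M$ be a possibly twisted principal $\GG$-bundle over a compact manifold, and let $(\bg(t),H(t))$, $t \in [0,\infty)$, be an invariant solution of (\ref{f:GRF}) on $P$.
\begin{enumerate}
\item[1)] Every subsequential limit flow at infinity with compact base and $[H_\infty]=0$ is constant in time and has $H_\infty \equiv 0$ and $F_\infty \equiv 0$. The metric $\bg_\infty$ is locally the product of a flat fiber and a Ricci flat base metric $g_\infty$.
\item[2)] Assume that $\fg$ is abelian and that $H(t)$ restricts to zero on the fibers, both of which are automatic if $\dim \GG \leq 2$. Then on every subsequential blowdown limit $H \equiv 0$, $F \equiv 0$, $\det G$ is constant, and the twisted Einstein equations hold:
\begin{equation} \label{f:twisted}
\Delta_g G - g^{\alpha\beta}\,\partial_\alpha G\, G^{-1}\partial_\beta G = 0, \qquad
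\Rc_g - \tfrac14 \tr\big(G^{-1}dG \otimes G^{-1}dG\big) + \tfrac{1}{2t}\, g = 0.
\end{equation}
\end{enumerate}
\end{thm}

In the first part $\fg$ is not assumed to be abelian; we show that it must be. In the second part the base of the limit need not be compact or even complete. The hypotheses on $H$ are discussed in \cite[Remarks 5.3, 5.7]{GS}.

The proof in \cite{GS} rewrites the flow as a system on $M$, by computing all components of the curvature and of $d^*H$ in a Lie algebroid. It then differentiates a reduced energy and a reduced entropy term by term, constructs a positive solution of a conjugate heat equation on $[0,\infty)$, and concludes with rigidity results from \cite{Lott2}. We instead leave all tensors on $P$. Invariant tensors can be integrated by parts against a measure on $M$, so Perelman's first variation argument applies unchanged. Written this way, the derivative of the entropy differs from a sum of squares by a single vertical trace, whose sign is read off from the Bochner formula for Killing fields. Minimizing the functional removes the conjugate heat equation, and one formula covers both parts of the theorem. No result of \cite{GS} or \cite{Lott2} is used.

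The ingredients have precedents. The energy and its infimum are due to Perelman \cite{Perelman}, and the expander entropy and its infimum to Feldman--Ilmanen--Ni \cite{FIN}; we use a normalization as in Kr\"oncke \cite{Kroencke}. Torsion was incorporated in \cite{OSW,Streets1}, and the functional below is, up to normalization, that of \cite{Lott2,GS} in unreduced form. Closest to our method is the work of Hilaire \cite{Hilaire}, who proved monotonicity of the energy for Ricci flow on groupoids by integrating invariant tensors by parts. An equivariant divergence theorem also appears in B\"ohm--Lafuente \cite[Appendix B]{BL}. Viewing the fiber metric as a harmonic map, as we do at the end of the first part, is Lott's idea \cite{Lott2}.

The paper is organized as follows. In \S\ref{s:geometry} we prove three lemmas on invariant metrics. In \S\ref{s:entropy} we introduce the functional and compute its derivative. The two parts of Theorem \ref{t:main} are proved in \S\ref{s:rigidity}.

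\section{Invariant metrics on principal bundles} \label{s:geometry}

\subsection{Setup}

Let $\pi : P \to M$ be a bundle with fiber $\GG$ over a connected $n$-manifold, with transition maps $(x,a) \mapsto (x,\gamma(x)\rho(a))$. Here $\rho$ is a locally constant automorphism of $\GG$ preserving Haar measure, and $\rho = \mathrm{id}$ for an ordinary principal bundle. A tensor on $P$ is \emph{invariant} if it is preserved by the right translations in every trivialization. Invariant functions are identified with functions on $M$. An \emph{invariant pair} $(\bg,H)$ consists of an invariant metric and a closed invariant three-form.

The metric $\bg$ induces a metric $g$ on $M$, which we also regard as the horizontal part of $\bg$. A basis of $\fg$ gives local fundamental vector fields $X_1,\dots,X_k$, which are Killing. Set
\[
G_{ab} = \bg(X_a,X_b), \qquad \phi = \tfrac12 \log\det G.
\]
Since $\GG$ is nilpotent, its adjoint action is unipotent. So right translations and transition maps change the frame $\{X_a\}$ by constant matrices of determinant $\pm1$, and $\phi$ is a function on $M$. Curvatures and operators refer to $\bg$ unless they carry the subscript $g$, and $\tr_V$ is the trace over the vertical space. Norms are full contractions, so that $|H|^2 = \tr H^2$.

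\subsection{Integration by parts}

Suppose $M$ is compact. By a \emph{density} we mean a smooth positive probability measure $m$ on $M$. Given $\bg$ and $m$, we always define functions $w$ and $f$ on $M$ by
\[
dm = e^{-w}\,dV_g, \qquad f = w + \phi.
\]
We write $\Div_f Y = e^f \Div(e^{-f}Y)$, $\Delta_f u = \Div_f \N u$ and $d_f^*H = d^*H + i_{\N f}H$.

\begin{lemma} \label{l:div}
Every invariant vector field $Y$ satisfies $\Div_f Y = e^{w}\Div_g(e^{-w}\pi_*Y)$. In particular $\int_M \Div_f Y\, dm = 0$.
\end{lemma}

\begin{proof}
With suitable local orientations, inserting $X_1,\dots,X_k$ into the form $e^{-f}dV_{\bg}$ gives $\pi^*dm$. Apply $\LL_Y$ to this identity. As $[Y,X_a]=0$, the result is $(\Div_f Y)\,\pi^*dm = \pi^*(\LL_{\pi_*Y}\,dm)$.
\end{proof}

It follows that $\Delta u = \Delta_g u + \IP{\N\phi,\N u}$ for functions $u$ on $M$. Moreover, invariant tensors may be integrated by parts as if $dm$ were the measure $e^{-f}dV_{\bg}$ on a closed manifold. For instance, for functions $u,v$ and an invariant two-form $\beta$,
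\begin{equation} \label{f:parts}
\int_M v\,\Delta_f u\,dm = -\int_M \IP{\N u,\N v}dm, \qquad \int_M \IP{d\beta,H}dm = 3\int_M \IP{\beta,d_f^*H}dm.
\end{equation}

\subsection{Bochner formula}

In this subsection the indices $a,b,c,d$ run only over a basis of the center $\fz$ of $\fg$, and $G$ denotes the corresponding Gram matrix. Set
\[
\theta^a = G^{ab}X_b^\flat, \qquad F^a = d\theta^a, \qquad |F_\fz|^2 = G_{ab}\IP{F^a,F^b}, \qquad \phi_\fz = \tfrac12\log\det G,
\]
and let $\tr_\fz$ be the trace over the span of the $X_a$. A constant change of basis fixes $|F_\fz|^2$ and shifts $\phi_\fz$ by a constant, so $|F_\fz|^2$ and $\N\phi_\fz$ are globally defined and invariant. If $\fg$ is abelian we drop the subscript $\fz$. In that case $\theta$ is the connection determined by $\bg$, and $F$ is its curvature.

\begin{lemma} \label{l:bochner}
For every function $f$ on $M$,
\begin{align}
(\Rc + \N^2 f)(X_a,X_b) &= -\tfrac12\Delta_f G_{ab} + \tfrac12 G^{cd}\IP{\N G_{ac},\N G_{bd}} + \tfrac14 G_{ac}G_{bd}\IP{F^c,F^d}, \label{f:bochner}\\
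\tr_\fz(\Rc + \N^2 f) &= -\Delta_f\phi_\fz + \tfrac14|F_\fz|^2. \label{f:trace}
\end{align}
\end{lemma}

\begin{proof}
The $X_a$ are commuting Killing fields, so $\Delta X_a = -\Rc(X_a)$ and $\N_{X_a}X_b = -\tfrac12\N G_{ab}$. Since $X_b f=0$, this gives
\[
\Rc(X_a,X_b) = -\tfrac12\Delta G_{ab} + \IP{\N X_a,\N X_b}, \qquad \N^2 f(X_a,X_b) = \tfrac12\IP{\N f,\N G_{ab}}.
\]
Next,
\begin{equation} \label{f:nablaX}
2\N X_a^\flat = dX_a^\flat = dG_{ac}\wedge\theta^c + G_{ac}F^c.
\end{equation}
The forms $dG_{ac}$ and $F^c$ are annihilated by every $X_b$, because $\LL_{X_b}\theta^c=0$ and $\theta^c(X_b)=\delta^c_b$. So the two summands in (\ref{f:nablaX}) are orthogonal, and $\IP{\N X_a,\N X_b}$ equals the last two terms of (\ref{f:bochner}). Contracting (\ref{f:bochner}) with $G^{ab}$ gives (\ref{f:trace}).
\end{proof}

\begin{lemma} \label{l:einstein}
Suppose $\fg$ is abelian, $F=0$, $\phi$ is constant, and $\Rc = -\kappa g$ on $P$ for a constant $\kappa$. Set $T = \tr(G^{-1}dG\otimes G^{-1}dG)$. Then locally $\bg = g + G_{ab}\,dy^a dy^b$, and
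\[
\Delta_g G = g^{\alpha\beta}\,\partial_\alpha G\,G^{-1}\partial_\beta G, \qquad \Rc_g = \tfrac14 T - \kappa g.
\]
\end{lemma}

\begin{proof}
Write $\theta^a = dy^a$ locally. The first equation is (\ref{f:bochner}) with $f=0$. The level sets of $y$ are fixed sets of isometric reflections, so they are totally geodesic. Along a geodesic in one of them, with velocity $Y$, the $X_a$ are Jacobi fields, and $\N_Y X_a = \tfrac12 G'_{ac}G^{cb}X_b$ by (\ref{f:nablaX}). Hence
\[
\IP{R(X_a,Y)Y,X_b} = \IP{\N_Y X_a,\N_Y X_b} - \tfrac12 G''_{ab} = \big(\tfrac14 G'G^{-1}G' - \tfrac12 G''\big)_{ab}.
\]
The contraction of this with $G^{ab}$ is $-\phi'' - \tfrac14T(Y,Y)$. Thus $\Rc(Y,Y) = \Rc_g(Y,Y) - \tfrac14T(Y,Y)$.
\end{proof}

\section{The energy and entropy functional} \label{s:entropy}

In this section $M$ is compact and $\sigma\in\{0,1\}$. We study invariant solutions of
\begin{equation} \label{f:flow}
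\partial_t\bg = -2\Rc + \tfrac12H^2 - \sigma\bg, \qquad \partial_t H = -dd^*H - \sigma H.
\end{equation}
For $\sigma=0$ this is (\ref{f:GRF}). For $\sigma=1$ it is the \emph{normalized flow}, satisfied by $e^{-t}(\bg(e^t),H(e^t))$ whenever $(\bg,H)$ solves (\ref{f:GRF}).

\subsection{Minimizers}

\begin{defn}
Given an invariant pair $(\bg,H)$ and a density $m$, let
\begin{align*}
\Rc^f &= \Rc - \tfrac14H^2 + \N^2f, \qquad S = R - \tfrac1{12}|H|^2 + 2\Delta f - |\N f|^2 - \sigma w,\\
\WW_\sigma(\bg,H,m) &= \int_M S\,dm = \int_M \big(R - \tfrac1{12}|H|^2 + |\N f|^2 - \sigma w\big)\,dm,
\end{align*}
and let $\mu_\sigma(\bg,H) = \inf_m \WW_\sigma(\bg,H,m)$.
\end{defn}

The two integrals agree because $\int_M\Delta_f f\,dm=0$. We will use two other expressions for $S$. The first is immediate, and the second follows by substituting $f=w+\phi$:
\begin{align}
S &= \tr\Rc^f + \tfrac16|H|^2 + \Delta_f f - \sigma w, \label{f:S1}\\
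S &= U + 2\Delta_g w - |\N w|^2 - \sigma w, \qquad U := R - \tfrac1{12}|H|^2 + 2\Delta_g\phi + |\N\phi|^2. \label{f:S2}
\end{align}

\begin{lemma} \label{l:min}
There is a density with $S\equiv\mu_\sigma$, which we call a \emph{minimizer}. The functional $\mu_\sigma$ is continuous under smooth convergence of invariant pairs.
\end{lemma}

\begin{proof}
Let $m$ and $m' = e^{-u}m$ be densities. Then $S' = S + 2\Delta_f u - |\N u|^2 - \sigma u$. By (\ref{f:parts}) and the inequality $-u \geq 1-e^u$,
\[
\int_M S'\,dm' = \int_M \big(S + |\N u|^2 - \sigma u\big)\,dm' \geq \min_M S.
\]
Hence for every density $m$,
\begin{equation} \label{f:barta}
\min_M S \leq \mu_\sigma \leq \max_M S.
\end{equation}
So it suffices to find a density with $S$ constant. For $v=e^{-w/2}$, formula (\ref{f:S2}) reads
\[
Sv = -4\Delta_g v + Uv + \sigma v\log v^2.
\]
If $\sigma=0$, take a positive first eigenfunction of $-4\Delta_g+U$. If $\sigma=1$, the constants $e^{-\max|U|/2}$ and $e^{\max|U|/2}$ are a subsolution and a supersolution of the equation $Sv=0$, so there is a smooth solution between them (see \cite[Chapter V]{SY}). In either case, scaling $v$ so that $\int_M v^2\,dV_g=1$ leaves $S$ constant.

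For continuity, apply (\ref{f:barta}) along a convergent sequence of pairs, with $m$ a fixed minimizer for the limit. Both bounds tend to the value of $\mu_\sigma$ at the limit.
\end{proof}

\subsection{Monotonicity}

\begin{lemma} \label{l:variation}
Along a path of invariant pairs with velocity $(h,K)$, and with $m$ fixed,
\[
\dot\WW_\sigma = -\int_M \Big(\IP{h,\Rc^f + \tfrac\sigma2 g} + \tfrac16\IP{K,H}\Big)\,dm.
\]
\end{lemma}

\begin{proof}
We have $\dot w = \tfrac12\IP{h,g}$ and $\dot\phi = \tfrac12\tr_V h$, so $\dot f = \tfrac12\tr h$. The standard variation formulas on $P$ are
\begin{gather*}
\dot R = -\Delta\tr h + \Div\Div h - \IP{h,\Rc}, \qquad
(|H|^2)^{\displaystyle\cdot} = -3\IP{h,H^2} + 2\IP{K,H},\\
(|\N f|^2)^{\displaystyle\cdot} = \IP{\N\tr h,\N f} - h(\N f,\N f).
\end{gather*}
The terms containing $\tr h$ combine to $-\Delta_f\tr h$, which integrates to zero. Two applications of Lemma \ref{l:div} give $\int_M\Div\Div h\,dm = \int_M\big(h(\N f,\N f) - \IP{h,\N^2f}\big)\,dm$. Adding up proves the formula.
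\end{proof}

\begin{prop} \label{p:mono}
Let $(\bg(t),H(t))$ be an invariant solution of (\ref{f:flow}) and set $\mu(t) = \mu_\sigma(\bg(t),H(t))$. Choose a minimizer at each time, and let
\begin{equation} \label{f:D}
\DD(t) = \int_M \Big( 2\big|\Rc^f + \tfrac\sigma2 g\big|^2 + \tfrac12|d_f^*H|^2 + \sigma\big(\tr_V\Rc^f + \tfrac16|H|^2\big)\Big)\,dm.
\end{equation}
Then
\begin{equation} \label{f:mono}
\liminf_{s\nearrow t}\frac{\mu(t)-\mu(s)}{t-s} \geq \DD(t), \qquad\text{and}\qquad \mu(b)-\mu(a) \geq (b-a)\inf_{(a,b]}\DD \quad\text{for } a<b.
\end{equation}
\end{prop}

\begin{proof}
Fix $t$, with its minimizer $m$ and function $f$. The invariant vector field $-\N f$ generates a flow $\Phi_r$ of bundle automorphisms, and these preserve $\mu_\sigma$. At $s=t$ the path $\Phi_{s-t}^*(\bg(s),H(s))$ has velocity
\[
h = -2\big(\Rc^f + \tfrac\sigma2 g\big) - \sigma(\bg-g), \qquad K = -dd_f^*H - \sigma H.
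\]
Let $W(s)$ be the value of $\WW_\sigma$ on this path, with $m$ fixed. Since $\bg-g$ is the vertical part of the metric, Lemma \ref{l:variation} and (\ref{f:parts}) give $W'(t)=\DD(t)$. Also $\mu(s)\leq W(s)$, with equality at $s=t$. This proves the first inequality. It shows that for $c<\inf_{(a,b]}\DD$, the continuous function $\mu(t)-ct$ can attain its minimum over $[a,b]$ only at $a$. The second inequality follows.
\end{proof}

\section{Rigidity of limits} \label{s:rigidity}

\subsection{Convergence} \label{ss:convergence}

We use the convergence of \cite[Definition 5.1]{GS}, in which base points will play no role.

\begin{defn} \label{d:convergence}
Invariant solutions $(\bg_i,H_i)$ on $P$ \emph{converge} to an invariant solution $(\bg_\infty,H_\infty)$ on $\pi_\infty : P_\infty\to M_\infty$, over a time interval $I$, if the following holds. For each relatively compact open set $\Omega\subset M_\infty$ and all large $i$ there is a bundle isomorphism $\Psi_i$ from $\pi_\infty^{-1}(\Omega)$ onto the part of $P$ over an open subset of $M$, and $\Psi_i^*(\bg_i,H_i)\to(\bg_\infty,H_\infty)$ smoothly on compact subsets of $\pi_\infty^{-1}(\Omega)\times I$.

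Let $s_i\to\infty$. A limit of the solutions $(\bg(s_i+t),H(s_i+t))$ is a \emph{subsequential limit flow at infinity}. A limit of the solutions $s_i^{-1}(\bg(s_it),H(s_it))$, with $I\subset(0,\infty)$, is a \emph{subsequential blowdown limit}.
\end{defn}

One may allow $\Psi_i$ to be equivariant only up to an automorphism of $\GG$. This shifts $\phi$ and $f$ by constants, which affects none of our arguments.

\subsection{The energy case}

Here $\sigma=0$. As in \cite{GS}, we first take $[H]=0$ to mean that $H$ has an invariant primitive. Remark \ref{r:derham} shows that any primitive will do.

\begin{prop} \label{p:steady}
Let $(\bg(t),H(t))$ be an invariant solution of (\ref{f:GRF}) over a compact base, with $[H]=0$ and $\mu_0$ constant in time. Then the solution is stationary, $\fg$ is abelian, $H=0$, $F=0$, $G$ is locally constant, and $g$ is Ricci flat.
\end{prop}

\begin{proof}
Fix an interior time and a minimizer. By Proposition \ref{p:mono}, $\Rc^f=0$ and $d_f^*H=0$. Writing $H=d\beta$, we find from (\ref{f:parts}) that $H=0$. Then (\ref{f:S1}) becomes $\Delta_f f=\mu_0$. Integrating gives $\mu_0=0$, so $f$ is constant and $\Rc=0$. In particular the solution is stationary.

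Integrating (\ref{f:trace}) by means of Lemma \ref{l:div} gives $F_\fz=0$, that is, the forms $\theta^a$ associated with the center are closed. Every fundamental field $Y$ preserves $\theta^a$, since it is Killing and commutes with the central fields. Cartan's formula then shows that $\theta^a(Y)$ is locally constant. Hence $\theta^a([Y,Y']) = Y\theta^a(Y') = 0$ for all fundamental fields $Y,Y'$, and so $\fz\cap[\fg,\fg]=0$. A nonzero ideal of a nilpotent Lie algebra meets the center, so $\fg$ is abelian. Now $F=0$, and (\ref{f:trace}) gives $\Delta_f\phi=0$, so $\phi$ is constant.

We can therefore apply Lemma \ref{l:einstein} with $\kappa=0$. Its first equation says that $G$ is locally a harmonic map into the symmetric space of positive definite matrices. This space has nonpositive curvature, and its metric pulls back to the globally defined tensor $T$. For such a map the Bochner formula of Eells--Sampson \cite{ES} gives $\tfrac12\Delta_g\tr T\geq\IP{\Rc_g,T}$. Here $\Rc_g=\tfrac14T$, so integration over $M$ yields $T=0$. Thus $dG=0$ and $\Rc_g=0$.
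\end{proof}

\begin{rmk} \label{r:derham}
It suffices that $H$ be exact on $P$. Exactness was used only to prove $H=0$, which one can also see as follows (compare \cite[Theorem 2.4]{Streets2}). The splitting theorem of Lichnerowicz \cite[Theorem 6.1]{WW} states that a complete manifold which contains a line, and has $\Rc+\N^2f\geq0$ with $f$ bounded, splits off a factor $\mathbb R$ along which $f$ is constant. Let $\widetilde P$ be the universal cover of a component of $P$. The twisting disappears over the universal cover of $M$, so right translations and deck transformations show that $\widetilde P$ has a cocompact isometry group. In particular it is complete. As $\Rc+\N^2f=\tfrac14H^2\geq0$, we get $\widetilde P=\mathbb R^p\times N$, where $N$ contains no line and $f$ is a function on $N$. Isometries preserve this splitting, so $N$ has a cocompact isometry group, and having no line it is compact. Since $H^2$ vanishes on $\mathbb R^p$, the closed form $H$ is pulled back from $N$. There it is exact and satisfies $d_f^*H=0$, so it vanishes.
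\end{rmk}

\begin{cor}
The first part of Theorem \ref{t:main} holds.
\end{cor}

\begin{proof}
Take $\Omega=M_\infty$ in Definition \ref{d:convergence}. The image of $M_\infty$ in $M$ is open and closed, so $\Psi_i$ is an isomorphism onto $P$. By Lemma \ref{l:min}, $\mu_0(\bg_\infty(t),H_\infty(t)) = \lim_i\mu(s_i+t)$. Since $\mu$ is nondecreasing by Proposition \ref{p:mono}, this limit does not depend on $t$. Now apply Proposition \ref{p:steady}.
\end{proof}

\subsection{The entropy case}

Here $\sigma=1$. We begin with the sign of the last term in (\ref{f:D}), and a local bound for minimizers.

\begin{lemma} \label{l:sign}
If $\fg$ is abelian and $H$ restricts to zero on the fibers, then
\[
\int_M\big(\tr_V\Rc^f+\tfrac16|H|^2\big)\,dm \geq \tfrac14\int_M|F|^2\,dm.
\]
\end{lemma}

\begin{proof}
By (\ref{f:trace}) the left side equals $\int_M\big(\tfrac14|F|^2 - \tfrac14\tr_VH^2 + \tfrac16|H|^2\big)\,dm$. In an orthonormal frame of vertical and horizontal vectors, each nonzero component of $H$ has at most two vertical indices out of three. Hence $\tr_VH^2\leq\tfrac23|H|^2$.
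\end{proof}

\begin{lemma} \label{l:local}
Let $m$ be a minimizer, let $B=\{|x|\leq1\}$ be a coordinate ball in $M$, and let $B'=\{|x|<\tfrac12\}$. Then $w+\mu_1\leq C$ on $B'$ and $\mu_1\leq C$, where $C$ depends only on bounds over $B$ for $U$, $g_{\alpha\beta}$, $g^{\alpha\beta}$ and $\partial g_{\alpha\beta}$.
\end{lemma}

\begin{proof}
Let $\eta=1-|x|^2$. The function $w+4\log\eta$ has an interior maximum in $B$. At that point (\ref{f:S2}) gives
\[
w+\mu_1 = U+2\Delta_gw-|\N w|^2 \leq U - 8\eta^{-2}\big(\eta\Delta_g\eta+|\N\eta|^2\big) \leq C,
\]
because $\eta\Delta_g\eta+|\N\eta|^2>0$ where $\eta$ is small. So $w+\mu_1+4\log\eta\leq C$ throughout $B$, which gives the first bound. The second follows from $1\geq m(B')\geq e^{\mu_1-C}\Vol_g(B')$.
\end{proof}

\begin{prop} \label{p:expander}
Let $(\bg(t),H(t))$, $t\in[0,\infty)$, be an invariant solution of the normalized flow over a compact base. Assume that $\fg$ is abelian and that $H(t)$ restricts to zero on the fibers. Then every limit of translates $(\bg(\tau_i+t),H(\tau_i+t))$, $\tau_i\to\infty$, satisfies
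\begin{equation} \label{f:limit}
H=0, \qquad F=0, \qquad d\phi=0, \qquad \Rc=-\tfrac12g.
\end{equation}
\end{prop}

\begin{proof}
Fix coordinate balls $B'\subset B$ in $M_\infty$ as in Lemma \ref{l:local}, and identify them with subsets of $M$ using $\Psi_i$. By continuity, it is enough to show that every interval $[a,b]\subset I$ with $a<b$ contains a time at which (\ref{f:limit}) holds over $B'$.

\emph{Step 1: choice of times.} By Lemma \ref{l:sign} we have $\DD\geq0$, so $\mu$ is nondecreasing. Lemma \ref{l:local} applies with one constant at all times in $[\tau_i+a,\tau_i+b]$, for $i$ large. Hence $\mu$ has a finite limit at infinity, and at these times
\begin{equation} \label{f:lower}
dm\geq c\,dV_g \quad\text{on } B'
\end{equation}
with $c>0$ independent of $i$. By (\ref{f:mono}) there are $t_i\in[a,b]$ with $\DD(\tau_i+t_i)\to0$, and after passing to a subsequence $t_i\to t_*$. From now on all quantities are taken at time $\tau_i+t_i$. We write $p\approx q$ if $\int_M|p-q|\,dm\to0$ as $i\to\infty$.

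\emph{Step 2: consequences of $\DD\to0$.} By (\ref{f:D}) and Lemma \ref{l:sign},
\[
\Rc^f\approx-\tfrac12g, \qquad |F|^2\approx0, \qquad \int_M\big(\tr_V\Rc^f+\tfrac16|H|^2\big)\,dm\to0.
\]
The first relation gives $\tr_V\Rc^f\approx0$, and then the third gives $|H|^2\approx0$. Set $u=w+\mu+\tfrac n2$. From (\ref{f:trace}) and (\ref{f:S1}) we obtain
\[
\Delta_f\phi\approx0, \qquad \Delta_fu=\Delta_ff-\Delta_f\phi\approx u.
\]
Add a constant to $\phi$ so that it vanishes at the center of $B$. By (\ref{f:parts}), for every $\delta>0$,
\begin{gather*}
\int_M\frac{|\N\phi|^2}{\cosh^2\phi}\,dm = -\int_M\tanh(\phi)\,\Delta_f\phi\,dm \leq \int_M|\Delta_f\phi|\,dm,\\
\int_M\tanh(u/\delta)\,u\,dm \leq \int_M\tanh(u/\delta)\,(u-\Delta_fu)\,dm \leq \int_M|u-\Delta_fu|\,dm.
\end{gather*}
Thus $|\N\phi|^2/\cosh^2\phi\approx0$, and letting $\delta\to0$ for each $i$ shows that $u\approx0$.

\emph{Step 3: passage to the limit.} By (\ref{f:lower}), each relation $p\approx q$ above implies that $p-q\to0$ in $L^1(B',dV_g)$. Over $B$ the quantities $\bg$, $H$, $F$ and $\phi$ converge smoothly to those of the limit at time $t_*$. So the limit has $H=0$, $F=0$ and $\phi=0$ over $B'$. Finally, $f$ differs by a constant from $u+\phi$, which tends to zero in $L^1(B')$. Therefore $\N^2f\to0$ as distributions over $B'$, and $\Rc^f\approx-\tfrac12g$ becomes $\Rc=-\tfrac12g$ in the limit.
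\end{proof}

\begin{cor}
The second part of Theorem \ref{t:main} holds.
\end{cor}

\begin{proof}
Normalizing the blowdown $s_i^{-1}(\bg(s_it),H(s_it))$ gives the translate by $\tau_i=\log s_i$ of the normalized flow. By Proposition \ref{p:expander}, the blowdown limit has $H=0$, $F=0$, $d\phi=0$ and $\Rc=-\tfrac1{2t}g$. Lemma \ref{l:einstein} gives (\ref{f:twisted}). Since $\Rc$ vanishes on vertical vectors, $\partial_tG=0$, so $\det G=e^{2\phi}$ is constant in time as well as in space.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} C. B\"ohm, R. A. Lafuente, \emph{Non-compact Einstein manifolds with symmetry}, J. Amer. Math. Soc. 36 (2023), 591--651.

\bibitem{ES} J. Eells, J. H. Sampson, \emph{Harmonic mappings of Riemannian manifolds}, Amer. J. Math. 86 (1964), 109--160.

\bibitem{FIN} M. Feldman, T. Ilmanen, L. Ni, \emph{Entropy and reduced distance for Ricci expanders}, J. Geom. Anal. 15 (2005), 49--62.

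\bibitem{GFS} M. Garcia-Fernandez, J. Streets, \emph{Generalized Ricci Flow}, University Lecture Series 76, Amer. Math. Soc., 2021.

\bibitem{Gindi} S. Gindi, \emph{Ricci flows with nilpotent symmetry and zero bundle curvature}, arXiv:2410.13188.

\bibitem{GS} S. Gindi, J. Streets, \emph{Structure of collapsing solutions of generalized Ricci flow}, J. Geom. Anal. 31 (2021), 4253--4286. Statement numbers refer to arXiv:1811.08877.

\bibitem{GS2} S. Gindi, J. Streets, \emph{Four-dimensional generalized Ricci flows with nilpotent symmetry}, Commun. Contemp. Math. 25 (2023), no. 7.

\bibitem{Hilaire} C. Hilaire, \emph{Ricci flow on Riemannian groupoids}, arXiv:1411.6058.

\bibitem{Kroencke} K. Kr\"oncke, \emph{Stability of Einstein metrics under Ricci flow}, arXiv:1312.2224.

\bibitem{Lott1} J. Lott, \emph{On the long-time behavior of type-III Ricci flow solutions}, Math. Ann. 339 (2007), 627--666.

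\bibitem{Lott2} J. Lott, \emph{Dimensional reduction and the long-time behavior of Ricci flow}, Comment. Math. Helv. 85 (2010), 485--534.

\bibitem{OSW} T. Oliynyk, V. Suneeta, E. Woolgar, \emph{A gradient flow for worldsheet nonlinear sigma models}, Nuclear Phys. B 739 (2006), 441--458.

\bibitem{Perelman} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem{SY} R. Schoen, S.-T. Yau, \emph{Lectures on Differential Geometry}, International Press, 1994.

\bibitem{Streets1} J. Streets, \emph{Regularity and expanding entropy for connection Ricci flow}, J. Geom. Phys. 58 (2008), 900--912.

\bibitem{Streets2} J. Streets, \emph{Topology of low-dimensional generalized Ricci solitons and string backgrounds}, arXiv:2608.25829.

\bibitem{WW} G. Wei, W. Wylie, \emph{Comparison geometry for the Bakry--Emery Ricci tensor}, J. Differential Geom. 83 (2009), 377--405.

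\bibitem{Wood} H. Wood, \emph{Ricci flows and bracket flows on twisted principal bundles}, arXiv:2611.02477.

\end{thebibliography}

\end{document}
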